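# Singularities of the Radon transform by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramm and Zaslavsky showed that, near a generic tangent plane, the Radon transform of a piecewise smooth function has a power or a power-logarithmic singularity with smooth coefficients. We give a short elementary proof for all dimensions, Morse indices and corners. One integration by parts reduces an arbitrary function to a single cutoff function of our choice. For a product cutoff, the answer is a convolution of explicit functions of one variable.

## 1. The theorem

Let $n\ge2$. Let $D\subset\mathbb R^n$ be compact, and let its boundary $\Gamma$ be a finite union of closed pieces of smooth hypersurfaces, the *faces*, in general position.

Explicitly, suppose $x\in D$ lies on exactly $m$ faces, and put $d=n-m$. Then there are *adapted coordinates* $(y,u)\in\mathbb R^d\times\mathbb R^m$ centred at $x$ in which the $j$-th of these faces lies in $\{u_j=0\}$, their intersection $B$ is $\{u=0\}$, and $D$ is a union of orthants
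$$O_\sigma=\{\sigma_1u_1\ge0,\dots,\sigma_mu_m\ge0\},\qquad \sigma_j=\pm1 .$$
An ordinary corner is a single orthant. Re-entrant corners are also allowed.

Let $f$ be the restriction to $D$ of a smooth function, extended by zero. For $|\alpha|=1$, let $R(p,\alpha)$ be the integral of $f$ over the plane $\alpha\cdot x=p$. The pair $(\alpha,p)$ serves as a local coordinate on the projective space of planes.

A plane through $x\in\Gamma$ is *tangent* at $x$ if $\alpha\perp T_xB$. Equivalently, $\alpha=w_1+\dots+w_m$ with $w_j$ normal to the $j$-th face. Let $Q$ be the set of tangent planes. A tangent plane is *generic* if:

- it has only one point of tangency;
- all the $w_j$ at that point are nonzero;
- the Hessian of $\alpha\cdot x$ on $B$ is nonsingular there (no condition if $d=0$).

Let $I$ be the number of negative eigenvalues of this Hessian.

**Theorem** (Ramm–Zaslavsky [1, Theorems 1 and 1′]).

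**(a)** *Let $(\bar\alpha,\bar p)$ be a generic tangent plane whose point of tangency $\bar x$ lies on exactly $m$ faces. In a neighbourhood $U$ of $(\bar\alpha,\bar p)$ there are smooth functions $\zeta,r_1,r_2$ such that $\nabla\zeta\ne0$, $Q\cap U=\{\zeta=0\}$, and*
$$
R=\begin{cases}
\zeta_+^{(n+m-2)/2}\,r_1+r_2, & I(n+m-1)\text{ even},\\[2pt]
\zeta^{(n+m-2)/2}\log|\zeta|\;r_1+r_2, & I(n+m-1)\text{ odd}.
\end{cases}
$$

**(b)** *The non-generic tangent planes form a compact set of $(n-1)$-dimensional Hausdorff measure zero. In particular, for $\alpha$ outside a closed null subset of the sphere, every tangent plane with normal $\alpha$ is generic.*

Theorem 1 of [1] is the case $m=1$. We do not need the standing assumptions of [1] that $f|_\Gamma\ge c>0$ and that the faces have Hessians of constant rank.

## 2. Known proofs, and what is new

The announcement [1] sketches the proof for $n=2$, $m=1$. For the general theorem and later treatments see [2], [3, Ch. 4] and [4]. I have not had the full texts of those three works, and rely on [1] for the description of the original method. I know two routes to the general statement.

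*Direct integration.* One passes to Morse coordinates and integrates an arbitrary smooth amplitude over the level sets. Already in the plane this uses Whitney's theorem that a smooth even function is a smooth function of the square. For an indefinite Hessian the level sets do not shrink to a point. One then needs the expansion of integrals over quadrics, which splits into cases by signature [5, 6]. Corners add further integrations.

*Fourier analysis.* This is the shortest route I know if standard theory is quoted. One takes the Fourier transform in $p$, and applies stationary phase along $B$ and an endpoint expansion across each face. The remainders must be estimated with all their $\alpha$-derivatives. One then inverts term by term, using the Fourier transforms of homogeneous distributions, and sums by Borel's lemma. The tools are in [7, §§7.1, 7.7, 18.2], and [8, §4] gives a recent planar leading-order version.

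For the ball, Hansen [9] obtains full expansions for more general boundary behaviour, using $b$-fibrations.

**What is new is the proof, not the theorem.** It is simpler than both routes in three ways.

1. No singular or oscillatory integral with an arbitrary amplitude is evaluated. The amplitude enters only through the identity (2).
2. There is no remainder estimate. The remainder in (3) is exact, and its joint regularity in $(p,\alpha)$ is visible from the formula.
3. Dimension, index and corners enter only by counting factors in a convolution. The logarithm comes from the single integral $\int ds/\sqrt{s(s+t)}$.

The proof uses no Fourier transform, stationary phase, analytic continuation, or Whitney theorem. Beyond calculus and the differentiation of distributions, part (a) needs only the lemmas of Morse and Borel, whose short proofs are recalled below. Part (b) uses Sard's lemma, as in [1].

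The mechanism has classical roots. Identity (2) is a form of the Gelfand–Leray differentiation formula, and its Fourier transform is a familiar way to generate the stationary phase series. That one amplitude generates all others at a Morse point is the idea behind the rank-one case of Brieskorn's module [10] and the isochore Morse lemma [11]. See [12] for holomorphic boundary singularities. The contribution here is to run this recursion directly on a corner, with a generator that makes the remaining computation elementary.

## 3. The model

We first simplify the parity condition. Replacing $(\alpha,p)$ by $(-\alpha,-p)$ keeps the plane and replaces $I$ by $d-I$. If $d$ is odd, then $n+m-1$ is even, and we choose the sign that makes $I$ even. If $d$ is even, then $I(n+m-1)\equiv I \pmod 2$. So the two cases of the theorem become the two cases of
$$
S(t)=\begin{cases} t_+^\lambda, & I\text{ even},\\ t^\lambda\log|t|, & I\text{ and }d-I\text{ both odd},\end{cases}
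\qquad \lambda=\frac d2+m-1=\frac{n+m-2}2>0 .
$$

Write $z=(y,u)\in\mathbb R^d\times\mathbb R^m$. Let $\Omega$ be a union of orthants $O_\sigma$, and put
$$\varphi(z)=\sum_{i=1}^d\varepsilon_iy_i^2+\sum_{j=1}^m u_j,$$
where $\varepsilon_i=\pm1$ and exactly $I$ of the signs are negative.

An *amplitude* is a smooth function $a(z,\alpha)$ that vanishes for $z$ outside a compact set. The parameter $\alpha$ ranges over a closed coordinate ball $A$. For each $\alpha$, define a compactly supported measure $F_a$ on the $t$-axis by
$$\langle F_a,g\rangle=\int_\Omega a(z,\alpha)\,g(\varphi(z))\,dz .$$

**Proposition.** *For every amplitude $a$ there are $r_1,r_2\in C^\infty((-1,1)\times A)$ such that, for each $\alpha$,*
$$F_a=S(t)\,r_1(t,\alpha)+r_2(t,\alpha)\quad\text{as distributions on }(-1,1).$$

**Proof.**

**Step 1. One amplitude determines all the others.** Fix any $\chi\in C_c^\infty(\mathbb R^n)$ with $\chi(0)=1$. The amplitude $b=a-a(0,\alpha)\chi$ vanishes at $z=0$, so $b=\sum_i z_i\int_0^1(\partial_ib)(sz,\alpha)\,ds$. Multiplying by a cutoff equal to $1$ on the support of $b$ gives
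$$a=a(0,\alpha)\chi+\sum_i y_ib_i+\sum_j u_j\tilde b_j \tag{1}$$
with amplitudes $b_i,\tilde b_j$. For a test function $g$,
$$y_i\,g'(\varphi)=\tfrac12\varepsilon_i\,\partial_{y_i}\big[g(\varphi)\big],\qquad u_j\,g'(\varphi)=u_j\,\partial_{u_j}\big[g(\varphi)\big].$$
Multiply (1) by $-g'(\varphi)$ and integrate by parts on each orthant. There are no boundary terms, because $u_j\tilde b_j$ vanishes on the wall $u_j=0$. We obtain
$$F_a'=a(0,\alpha)F_\chi'+F_{a_1},\qquad a_1=\tfrac12\sum_i\varepsilon_i\,\partial_{y_i}b_i+\sum_j\partial_{u_j}(u_j\tilde b_j). \tag{2}$$

Let $H$ be the Heaviside function and let $J$ be convolution with $H$, that is, integration from $-\infty$. Then (2) says $F_a=a(0,\alpha)F_\chi+JF_{a_1}$. Since $a_1$ is again an amplitude, we can iterate. With $a_0=a$, for every $N\ge2$,
$$F_a=\sum_{k<N}a_k(0,\alpha)\,J^kF_\chi+\int_\Omega\frac{(t-\varphi(z))_+^{N-1}}{(N-1)!}\,a_N(z,\alpha)\,dz. \tag{3}$$
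The last term is $C^{N-2}$ in $(t,\alpha)$, by differentiation under the integral sign.

**Step 2. A convenient $\chi$.** Write $\equiv$ for equality on $(-1,1)$ modulo smooth functions. We choose $\chi$ so that
$$J^kF_\chi\equiv c_k\,t^kS(t)\qquad(k\ge0) \tag{4}$$
for some constants $c_k$.

Split $\varphi$ into blocks $\varphi_\nu$ in disjoint sets of variables. Each $u_j$ is a block. Squares of equal sign are grouped in pairs as far as possible, giving $e$ pairs. Each leftover square is a block.

Take an even $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-2,2]$, and put $\chi=\prod_\nu\psi(\varphi_\nu)$. By Fubini's theorem, the contribution of $O_\sigma$ to $F_\chi$ is a convolution with one factor for each block:

| block | factor |
|---|---|
| $u_j$, on $\sigma_ju_j\ge0$ | $\psi(t)H(\sigma_jt)$ |
| $\pm(y_i^2+y_{i'}^2)$ | $\pi\,\psi(t)H(\pm t)$, by polar coordinates |
| $\pm y_i^2$ | $\psi(t)\,(\pm t)_+^{-1/2}$ |

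Differentiate $\ell=m+e$ times, putting one derivative on each factor of the first two kinds. These factors become $\sigma_j\delta$ and $\pm\pi\delta$, up to functions in $C_c^\infty$. Any convolution containing a $C_c^\infty$ factor is smooth. Summing over the orthants gives
$$F_\chi^{(\ell)}\equiv\kappa\,(-1)^{\lfloor I/2\rfloor}\pi^e\,E,\qquad \kappa=\sum_{O_\sigma\subset\Omega}\sigma_1\cdots\sigma_m, \tag{5}$$
where $E$ is the convolution of the factors from the leftover squares. There are three possibilities.

- *$I$ and $d-I$ are even.* No square is left, so $E=\delta$ and $\ell=\lambda+1$.
- *$I$ is even and $d-I$ is odd.* One positive square is left, so $E\equiv t_+^{-1/2}$ and $\ell=\lambda+\frac12$.
- *$I$ and $d-I$ are odd.* One square of each sign is left, and $\ell=\lambda$. Here $E(t)=\int\psi(s)\psi(s+t)\,s_+^{-1/2}(s+t)_+^{-1/2}ds$. The part $s>1$ is smooth for $|t|<1$, so
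$$E\equiv\int_{\max(0,-t)}^1\frac{ds}{\sqrt{s(s+t)}}=2\log\big(1+\sqrt{1+t}\,\big)-\log|t|\equiv-\log|t| .$$

In each case $E$ is a constant multiple of $S^{(\ell)}$ modulo smooth functions. Integrating (5) $\ell$ times gives $F_\chi\equiv c_0S$. Any primitive of $t^kS$ is $t^{k+1}S/(\lambda+k+1)$ plus a polynomial, so (4) follows.

**Step 3. Summation.** Borel's lemma [7, Theorem 1.2.6] says that any formal series $\sum\gamma_k(\alpha)t^k$ with $\gamma_k\in C^\infty(A)$ is the Taylor series at $t=0$ of a smooth function of $(t,\alpha)$. (Take $\sum\gamma_k(\alpha)t^k\psi(L_kt)$, with $L_k$ so large that the $k$-th term has $C^{k-1}$ norm at most $2^{-k}$ for $k\ge1$.)

Let $r_1$ be such a function for $\gamma_k=c_k\,a_k(0,\alpha)$. By (3), (4) and Taylor's formula, for every $N\geq 2$,
$$F_a-Sr_1=(\text{smooth})+t^NS(t)\cdot(\text{smooth})+(\text{a }C^{N-2}\text{ function}),$$
where all regularity is joint in $(t,\alpha)$. Since $t^NS\in C^N$, the right side is $C^{N-2}$. The left side does not depend on $N$, so it is a smooth function $r_2$. ∎

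## 4. Proof of part (a)

By Fubini's theorem, for each $\alpha$,
$$\int R(p,\alpha)\,g(p)\,dp=\int_Df(x)\,g(\alpha\cdot x)\,dx. \tag{6}$$
We choose coordinates near each point of the compact set $K=D\cap\{\bar\alpha\cdot x=\bar p\}$. They will depend smoothly on $\alpha$ near $\bar\alpha$.

**Near a point of $K$ other than $\bar x$.** The plane is not tangent there. So in adapted coordinates some $y$-derivative of $\bar\alpha\cdot x$ is nonzero, say the first. We may then use $\alpha\cdot x$ as a coordinate in place of $y_1$. Its differential is independent of the $du_j$, so no plane with normal $\alpha$ is tangent in this neighbourhood.

By (6), a piece of $f$ supported here contributes to $R$ a term
$$\int a(p,y_2,\dots,y_d,u,\alpha)\,dy_2\cdots dy_d\,du ,$$
where $a$ is an amplitude and the domain is a fixed union of orthants. This is smooth in $(p,\alpha)$.

**Near $\bar x$.** Write $\alpha\cdot x=\Phi(y,u,\alpha)$ in adapted coordinates. The Morse lemma with parameters [7, Appendix C.6] gives a change of $y$, smooth in $\alpha$, after which
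$$\Phi(y,0,\alpha)=h(\alpha)+\sum_i\varepsilon_iy_i^2$$
with $h$ smooth. (Move the critical point to $y=0$ by the implicit function theorem. Write $\Phi(y,0,\alpha)-h(\alpha)$ as a quadratic form in $y$ with smooth coefficients. Diagonalize it at the base point and complete squares.)

Next write $\Phi(y,u,\alpha)-\Phi(y,0,\alpha)=\sum_ju_jv_j(y,u,\alpha)$ with $v_j$ smooth. At the base point $v_j\neq0$, because $w_j\ne0$. So we may take $u_jv_j$ as the new $u_j$. Then $D$ is still locally a fixed union of orthants $\Omega$, and
$$\alpha\cdot x=h(\alpha)+\varphi(z). \tag{7}$$

Put $\zeta=p-h(\alpha)$, so that $\nabla\zeta\neq0$. Tangency at $z$ means that $d\varphi=\sum2\varepsilon_iy_i\,dy_i+\sum du_j$ is a combination of the $du_j$ of the faces through $z$. This happens exactly when $z=0$. So the planes tangent in this neighbourhood are exactly those with $\zeta=0$.

By (6) and (7), a piece $f_0$ of $f$ supported here contributes $F_a$ at $t=\zeta$, with amplitude $a=f_0\,|\det\partial x/\partial z|$. In this formula we use the smooth extension of $f_0$ across $\Gamma$.

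**Conclusion.** Cover $K$ by finitely many of these neighbourhoods, and take a subordinate partition of unity near $K$. Planes close to $(\bar\alpha,\bar p)$ meet $D$ only where the partition sums to $1$. Hence $Q\cap U=\{\zeta=0\}$ for small $U$, and the Proposition gives
$$R=S(\zeta)\,r_1+r_2$$
for each $\alpha$, as distributions in $p$.

This identity also holds pointwise. A plane in $U$ is transversal to the faces except at one point at most, so it meets $\Gamma$ in a null subset of the plane. By dominated convergence, $R(p,\alpha)=\int_{\alpha^\perp}f(p\alpha+w)\,dw$ is continuous in $p$. So is the right side, with $S(0)=0$. ∎

## 5. Proof of part (b)

We use Sard's lemma in the following form, a case of the area formula [13, 3.2.3]. A smooth map from a $k$-manifold to a Euclidean space sends the set where its differential is not injective to a set of $k$-dimensional Hausdorff measure zero.

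Consider the pairs $(x,\alpha)$ in which $x$ lies on exactly a given set of $m\ge1$ faces and $\alpha$ is a unit normal to $B$ at $x$. They form a manifold of dimension $d+m-1=n-1$. Let $\mathcal N$ be the disjoint union of these finitely many manifolds. Then $Q$ is the image of $\mathcal N$ under $\Pi(x,\alpha)=(\alpha,\alpha\cdot x)$. Locally, $\mathcal N$ is cut out of $B\times S^{n-1}$ by the $d$ independent equations $\partial_y(\alpha\cdot x)=0$.

A non-generic tangent plane falls under one of three cases.

1. *Some $w_j$ vanishes at a point of tangency.* This condition defines a submanifold of $\mathcal N$ of dimension $n-2$, whose image is null.

2. *The Hessian at a point of tangency has a null vector $v\neq0$.* Then $(v,0)$ is tangent to $\mathcal N$ and is killed by $d\Pi$. These planes form a null set by Sard's lemma.

3. *There are two points of tangency, both with nonsingular Hessian.* By the implicit function theorem, the part of $\mathcal N$ with nonsingular Hessian is covered by countably many graphs $x=x_k(\alpha)$. Put $h_k=\alpha\cdot x_k$. Since $\alpha\cdot dx_k=0$, we have $dh_k=x_k\cdot d\alpha$. If $h_k=h_l$ and $x_k\ne x_l$ at $\alpha$, then $x_k-x_l$ is a nonzero vector orthogonal to $\alpha$. Hence $d(h_k-h_l)\ne0$ on the sphere at $\alpha$. So these planes lie in countably many submanifolds of dimension $n-2$.

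Section 4 shows that non-tangency is an open condition on $(x,\alpha)\in\Gamma\times S^{n-1}$, so $Q$ is compact. It also shows, by (7), that all tangent planes near a generic one are generic. The non-generic planes therefore form a compact null set. The projection $(\alpha,p)\mapsto\alpha$ is Lipschitz, so their normals also form a compact null set. ∎

## 6. The leading coefficient

The proof also yields the value of $r_1$ at the tangent plane, first computed in [2]. Put $\lambda!=\int_0^\infty s^\lambda \exp(-s)\,ds$. In the three cases of Step 2, $S^{(\ell)}/\lambda!$ is $\delta$, $\pi^{-1/2}t_+^{-1/2}$, and $\log|t|$ plus a constant, respectively. So (5) gives
$$c_0=\frac{\kappa\,\pi^{d/2}}{\lambda!}\,\theta,\qquad \theta=\begin{cases}(-1)^{I/2},& I\text{ even},\\ (-1)^{(I+1)/2}/\pi,& I\text{ odd}.\end{cases}$$

Let $M$ be the Hessian of $\bar\alpha\cdot x$ on $B$ in an orthonormal basis of $T_{\bar x}B$, with $\det M=1$ if $d=0$. By (7), at $\bar x$ we have $\nabla u_j=w_j$ and $|\det M|=2^d\det(dy|_{T_{\bar x}B})^2$. These determine the Jacobian in $a(0,\bar\alpha)$, and
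$$r_1(\bar\alpha,\bar p)=c_0\,a(0,\bar\alpha)=\frac{\kappa\,\theta\,(2\pi)^{d/2}\,f(\bar x)}{\lambda!\;|\det M|^{1/2}\;|w_1\wedge\dots\wedge w_m|}.$$

If $D$ is locally one orthant or the complement of one, then $\kappa=\pm1$. In that case the singularity is present whenever $f(\bar x)\ne0$.

As a check, take $f=1$ on a disc of radius $\rho$, with $\zeta=p+\rho$. The formula gives $r_1=2\sqrt{2\rho}$ at $\zeta=0$, in agreement with $R=2\sqrt{\zeta_+(2\rho-\zeta)}$.
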